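\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\wm}{\mathrel{\succcurlyeq_\mathrm{w}}}
\newcommand{\m}{\mathrel{\succcurlyeq}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\oC}{\overline C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\mydef}[1]{\textbf{#1}}

\begin{document}

\title[Majorization via monotonicity of ratios]{Majorization via monotonicity of ratios of Jack polynomials and hypergeometric functions}
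\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The majorization inequalities of Muirhead, Cuttler--Greene--Skandera and Sra, recently extended to Jack polynomials by McSwiggen--Sahi, say that a ratio $P_\lambda/P_\mu$ is smallest at the point $(1,\dots,1)$. We show that for Jack parameter $\tau\geq1$ the ratio is in fact monotone, so that these inequalities hold at every base point. Containment, weak majorization and majorization are each equivalent to a monotonicity property of the ratio. We also prove the Okounkov and Lam--Postnikov--Pylyavskyy inequalities for values of Jack polynomials in the same range. Each of these results fails for every $\tau<1$. All of them follow from one theorem on the Hessian of the logarithm of the Heckman--Opdam hypergeometric function, which we prove for every root system. In type $A$ it says that the mixed Hessian is a monotone doubly stochastic matrix.
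\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We begin with the known inequalities that motivate this paper, and then state the results for Jack polynomials.

\subsection{Symmetric function inequalities}

Let $\mathcal P_n$ be the set of partitions with at most $n$ parts, and let $\bm1=(1,\dots,1)$. For $\lambda,\mu\in\mathcal P_n$ we say that
\begin{itemize}
\item $\lambda$ \mydef{contains} $\mu$, written $\lambda\supseteq\mu$, if $\lambda_i\geq\mu_i$ for all $i$;
\item $\lambda$ \mydef{weakly majorizes} $\mu$, written $\lambda\wm\mu$, if all partial sums of $\lambda-\mu$ are non-negative;
\item $\lambda$ \mydef{majorizes} $\mu$, written $\lambda\m\mu$, if $\lambda\wm\mu$ and $|\lambda|=|\mu|$;
\item $\lambda$ is \mydef{steeper} than $\mu$ if $\lambda_i-\lambda_{i+1}\geq\mu_i-\mu_{i+1}$ for all $i<n$.
\end{itemize}
The same definitions apply to weakly decreasing real vectors. We write $P_\lambda(x)=P_\lambda(x;\tau)$ for the monic Jack polynomial with parameter $\tau=1/\alpha$. At $\tau=0,1,\infty$ it becomes $m_\lambda$, $s_\lambda$, $e_{\lambda'}$. Our main object is the ratio
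\[
R_{\lambda\mu}(x)\coloneqq\frac{P_\lambda(x;\tau)}{P_\mu(x;\tau)},\qquad x\in(0,\infty)^n.
\]

\subsubsection{Inequalities at the point $\bm1$}

The following theorem is due to Muirhead \cite{Muirhead} for $\tau=0$, to Cuttler, Greene and Skandera \cite{CGS} for $\tau=\infty$, and to Sra \cite{Sra} and Khare--Tao \cite{KT} for $\tau=1$. For general $\tau$ it was conjectured in \cite{MN,CS24}. Chen, Khare and Sahi \cite{CKS} refined the conjecture and proved it in two variables, and McSwiggen and Sahi proved the statement below in 2026.

\begin{theorem}[\cite{MS26a}]\label{thm:MS}
Let $\tau\in[0,\infty]$. Then $\lambda\m\mu$ if and only if $R_{\lambda\mu}(x)\geq R_{\lambda\mu}(\bm1)$ on $(0,\infty)^n$, and $\lambda\wm\mu$ if and only if the same inequality holds on $[1,\infty)^n$.
\end{theorem}

Their proof shows that $P_\lambda(x)/P_\lambda(\bm1)$ is log-convex in $\lambda$. In \cite{MS26b} they extended this to the hypergeometric functions of all root systems. These results compare an arbitrary point with the one point fixed by the Weyl group. They do not compare two arbitrary points.

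\subsubsection{Inequalities between two arbitrary points}

For Schur polynomials one such comparison is known. Khare and Tao \cite{KT} proved that $s_\lambda/s_\mu$ increases in each variable when $\lambda\supseteq\mu$, and this fact underlies their work on entrywise positivity preservers. Related properties of hypergeometric functions of Hermitian matrix argument were found by Richards \cite{Ric04}. We know of no analogue for general $\tau$, and of none for the majorization order in more than two variables.

\subsubsection{Inequalities between products}

Okounkov \cite{Oko97} proved that $s_{(\lambda+\mu)/2}^2-s_\lambda s_\mu$ is monomial positive. Lam, Postnikov and Pylyavskyy \cite{LPP} proved that this difference is Schur positive, and so is $s_{\lambda\vee\mu}s_{\lambda\wedge\mu}-s_\lambda s_\mu$. A conjectural common generalization, recorded in \cite{DP07}, was proved by Speyer \cite{Spe26}; see \cite{CCPS} for further developments. Chari, Fourier and Sagaki \cite{CFS} studied the corresponding question for characters of simple Lie algebras. The methods of these papers are tied to the value $\tau=1$.

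\subsection{Our work}

Let $D_n\coloneqq\{x\in\R^n: x_1\geq\dots\geq x_n>0\}$. Call a doubly stochastic matrix $S$ \mydef{monotone} if both $S$ and its transpose send weakly decreasing vectors to weakly decreasing vectors. Our first result is a mean value theorem.

\begin{theorem}\label{thm:mvt}
Let $\tau\in[1,\infty]$, $\lambda,\mu\in\mathcal P_n$ and $x,y\in D_n$. There is a monotone doubly stochastic matrix $S$, depending on these data, such that
\begin{equation}\label{eq:mvt}
\frac{R_{\lambda\mu}(x)}{R_{\lambda\mu}(y)}=\prod_{i,j=1}^n\Big(\frac{x_j}{y_j}\Big)^{(\lambda_i-\mu_i)S_{ij}}.
\end{equation}
\end{theorem}

Thus $R_{\lambda\mu}$ behaves like the monomial $x^{\lambda-\mu}$, up to an averaging of the exponent that respects all four orders. In \cite{CS24,CKS}, a partial order on partitions is called \mydef{dual} to a positivity property of polynomials if each characterizes the other. Theorem~\ref{thm:mvt} yields four dualities.

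\begin{theorem}\label{thm:ratio}
Let $\tau\in[1,\infty]$ and $\lambda,\mu\in\mathcal P_n$.
\begin{enumerate}
\item $\lambda\supseteq\mu$ if and only if $R_{\lambda\mu}$ is non-decreasing in each variable on $(0,\infty)^n$.
\item $\lambda\wm\mu$ if and only if $R_{\lambda\mu}(x)\geq R_{\lambda\mu}(y)$ for all $x,y\in D_n$ with $\frac{x_1}{y_1}\geq\dots\geq\frac{x_n}{y_n}\geq1$.
\item $\lambda\m\mu$ if and only if $R_{\lambda\mu}(x)\geq R_{\lambda\mu}(y)$ for all $x,y\in D_n$ with $\frac{x_1}{y_1}\geq\dots\geq\frac{x_n}{y_n}$.
\item $\lambda$ is steeper than $\mu$ if and only if $R_{\lambda\mu}(x)\geq R_{\lambda\mu}(y)$ for all $x,y\in D_n$ with $\log x\m\log y$.
\end{enumerate}
\end{theorem}

Part (1) extends the monotonicity theorem of Khare and Tao to Jack polynomials. The case $y=\bm1$ of parts (2) and (3) is the hard direction of Theorem~\ref{thm:MS} for $\tau\geq1$. In part (4), majorization moves from the partitions to the variables. As far as we know, parts (2)--(4) are new even for Schur polynomials.

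The same method gives inequalities between products.

\begin{theorem}\label{thm:product}
Let $\tau\in[1,\infty]$, and let $\lambda,\mu,\kappa,\nu\in\mathcal P_n$ satisfy $\kappa+\nu=\lambda+\mu$ and
\[
|(\kappa_i-\nu_i)-(\kappa_j-\nu_j)|\leq|(\lambda_i-\mu_i)-(\lambda_j-\mu_j)|\qquad\text{for all }i,j.
\]
Then $P_\kappa P_\nu\geq P_\lambda P_\mu$ on $[0,\infty)^n$. In particular $P_{\lambda\vee\mu}P_{\lambda\wedge\mu}\geq P_\lambda P_\mu$, and $P_{(\lambda+\mu)/2}^2\geq P_\lambda P_\mu$ whenever $(\lambda+\mu)/2$ is a partition.
\end{theorem}

So for $\tau\geq1$ the monic Jack polynomial is log-concave in $\lambda$, whereas the normalized one is log-convex. The range of $\tau$ cannot be enlarged.

\begin{theorem}\label{thm:sharp}
Let $n\geq3$ and $0\leq\tau<1$. Then Theorems~\ref{thm:mvt} and~\ref{thm:product} are false, and so is each of the four parts of Theorem~\ref{thm:ratio}.
\end{theorem}

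Since the log-convexity of \cite{MS26a} holds for all $\tau\geq0$, it cannot by itself imply any of these results.

The general statements hold for all root systems:
\begin{itemize}
\item Theorem~\ref{thm:hessian} describes the Hessian of the logarithm of the hypergeometric function;
\item Theorem~\ref{thm:HOratio} treats ratios of hypergeometric functions;
\item Theorem~\ref{thm:HOproduct} treats products of Heckman--Opdam polynomials, including the characters of all simple Lie algebras.
\end{itemize}

The proof writes the hypergeometric function as the survival probability of a Brownian particle in the Calogero--Sutherland potential. The coupling constant $\tau(\tau-1)$ of this potential explains the threshold. Formulas of this kind are known for characters \cite{BBO05} and Whittaker functions \cite{BO11}. We discretize time, as Brascamp and Lieb \cite{BL76} did for log-concavity, and differentiate along a Langevin dynamics, in the spirit of Herbst--Pitt \cite{HP91} and Helffer--Sj\"ostrand \cite{HS94b}. The new point is that the Hessian of the potential generates a semigroup that lies in the convex hull of the Weyl group \emph{and} preserves the Weyl chamber.

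We do not settle the semiring conjectures or the Macdonald conjecture of \cite[Conjectures 3--5]{CKS}. Section~\ref{sec:mac} explains how our results relate to the last of these.

\section{Preliminaries}

\subsection{Root systems and hypergeometric functions}

Let $\Phi$ be a crystallographic root system in a Euclidean space $V$. It need not be reduced or span $V$. Let $W$ be its Weyl group, $\Phi^+$ a set of positive roots, and $C$ the corresponding open chamber. The cone $C^*$ spanned by $\Phi^+$ is dual to $\oC$.

Fix a $W$-invariant function $k:\Phi\to(0,\infty)$, and put $k_\beta=0$ for $\beta\notin\Phi$. We call $k$ \mydef{repulsive} if
\begin{equation}\label{eq:repulsive}
k_\alpha+2k_{2\alpha}\geq1\qquad\text{for all }\alpha\in\Phi.
\end{equation}
For reduced $\Phi$ this just says $k_\alpha\geq1$. Put $\rho\coloneqq\frac12\sum_{\alpha\in\Phi^+}k_\alpha\alpha$, and for $x\in C$ define
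\begin{equation}\label{eq:U}
U(x)\coloneqq\sum_{\alpha\in\Phi^+}g_\alpha\,v(\ip\alpha x),\qquad
g_\alpha\coloneqq k_\alpha(k_\alpha+2k_{2\alpha}-1)|\alpha|^2,\qquad v(u)\coloneqq\frac1{4\sinh^2(u/2)}.
\end{equation}
We set $U=+\infty$ outside $C$.

Let $F_s(x)$ be the \mydef{Heckman--Opdam hypergeometric function}, normalized by $F_s(0)=1$. In directions orthogonal to $\Phi$ it is extended by the factor $e^{\ip sx}$. Let $c(s)$ be Harish-Chandra's $c$-function, with $c(\rho)=1$. For $s,x\in C$ define
\[
\Psi(s,x)\coloneqq\frac{F_s(x)}{c(s)}\prod_{\alpha\in\Phi^+}\Big(2\sinh\frac{\ip\alpha x}2\Big)^{k_\alpha}.
\]
We use the following standard facts.
\begin{enumerate}
\item[(F1)] The function $F_s(x)$ is $W$-invariant in $x$, and is positive and real analytic on $V\times V$. The function $c(s)$ is positive and real analytic on $C$. Both are jointly continuous in $k$ and their arguments \cite{HS94,Opd95,Sch08}.
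\item[(F2)] We have $(\Delta_x-U)\Psi=|s|^2\Psi$ on $C$ \cite[Theorem 2.1.1]{HS94}.
\item[(F3)] For $s\in C$, the function $e^{-\ip{s-\rho}x}F_s(x)$ is bounded on $\oC$ \cite{Sch08,NPP}. For $s$ in a dense subset $C_{\rm gen}$ of $C$, it tends to $c(s)$ as $\min_{\alpha\in\Phi^+}\ip\alpha x\to\infty$, by the Harish-Chandra expansion \cite[Chapter 4]{HS94}.
\item[(F4)] For a dominant weight $\lambda$, the monic \mydef{Heckman--Opdam polynomial} is $P_\lambda(e^x)=F_{\lambda+\rho}(x)/c(\lambda+\rho)$ \cite[\S4.4]{HS94}.
\end{enumerate}
If $\Phi$ is reduced and $k\equiv1$, then $P_\lambda$ is the irreducible character with highest weight $\lambda$.

\subsection{Jack polynomials}

For $\Phi=A_{n-1}\subseteq\R^n$ and $k\equiv\tau$, the polynomial in (F4) is the Jack polynomial \cite{BO93}. Here $\oC$ consists of the weakly decreasing vectors, and $C^*$ consists of the vectors with non-negative partial sums and total sum zero.

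From \cite[VI.10]{Mac15} and \cite{KS97} we recall that $P_\lambda$ is $m_\lambda$ plus a non-negative combination of $m_\nu$ with $\nu\prec\lambda$, and that its coefficients are continuous in $\tau\in[0,\infty]$. Also, $P_\lambda(x_1,\dots,x_n,0)=P_\lambda(x_1,\dots,x_n)$ for $\lambda\in\mathcal P_n$.

\subsection{A semigroup of matrices}

Let $\operatorname{conv}W$ be the convex hull of $W$ in $\operatorname{End}V$, and define
\[
\cS\coloneqq\{S\in\operatorname{conv}W:\ S\oC\subseteq\oC,\ S^T\oC\subseteq\oC\},\qquad
\cA\coloneqq\overline{\{r(S-I):\ r\geq0,\ S\in\cS\}}.
\]
The set $\cS$ is compact and convex, contains $I$, and is closed under products. Its elements have norm at most $1$. The set $\cA$ is a closed convex cone. In type $A$, Birkhoff's theorem identifies $\cS$ with the set of monotone doubly stochastic matrices.

\begin{lemma}\label{lem:signs}
Let $S\in\cS$, $A\in\cA$ and $a,b\in V$.
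\begin{enumerate}
\item If one of $a,b$ lies in $\oC$ and the other in $C^*$, then $\ip a{Sb}\geq0$. If also $\ip ab=0$, then $\ip a{Ab}\geq0$.
\item If $a$ and $b$ lie in a common closed Weyl chamber, then $\ip a{Ab}\leq0$. In particular $\ip a{Aa}\leq0$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definitions, since $C^*$ is dual to $\oC$. In (2) we have $\ip a{wb}\leq\ip ab$ for all $w\in W$, and hence $\ip a{(S-I)b}\leq0$ for all $S\in\cS$.
\end{proof}

\section{The Hessian theorem and its consequences}

For a smooth function $\varphi(s,x)$, let $\varphi_{sx}\in\operatorname{End}V$ be the operator for which $\ip a{\varphi_{sx}b}$ is the derivative of $\varphi$ along $a$ in $s$ and along $b$ in $x$. Define $\varphi_{ss}$ and $\varphi_{xx}$ in the same way.

\begin{theorem}\label{thm:hessian}
Let $k$ be repulsive and let $\varphi\coloneqq\log\Psi$. At every point of $C\times C$,
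\begin{equation}\label{eq:hessian}
\varphi_{sx}\in\cS,\qquad\varphi_{ss}\in\cA,\qquad\varphi_{xx}\in\cA.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof}. In the present section we deduce the other results.

\subsection{Arbitrary root systems}

\begin{theorem}\label{thm:HOratio}
Let $k$ be repulsive and let $s,s',x,x'\in\oC$. There is $S\in\cS$ such that
\begin{equation}\label{eq:cross}
\frac{F_s(x)F_{s'}(x')}{F_s(x')F_{s'}(x)}=e^{\ip{s-s'}{S(x-x')}}.
\end{equation}
In particular, $F_s(x)F_{s'}(x')\geq F_s(x')F_{s'}(x)$ in each of the following cases:
\begin{enumerate}
\item $s-s'\in C^*$ and $x-x'\in\oC$;
\item $s-s'\in\oC$ and $x-x'\in C^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that the four points lie in $C$. The left side of \eqref{eq:cross} does not change if $F$ is replaced by $\Psi$. So \eqref{eq:cross} holds with
\[
S=\int_0^1\!\!\int_0^1\varphi_{sx}\big(s'+u(s-s'),\,x'+u'(x-x')\big)\dif u\dif u',
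\]
which lies in $\cS$ by Theorem~\ref{thm:hessian} and convexity. The general case follows from the continuity of $F$ and the compactness of $\cS$. The inequalities follow from Lemma~\ref{lem:signs}(1).
\end{proof}

Case (1) with $x'=0$ is the majorization inequality of \cite{MS26b} for repulsive $k$. Case (2) with $s'=0$ says that
\begin{equation}\label{eq:dual}
\frac{F_s(x)}{F_0(x)}\geq\frac{F_s(x')}{F_0(x')}\qquad\text{for all }s,x,x'\in\oC\text{ with }x-x'\in C^*.
\end{equation}

\begin{theorem}\label{thm:HOproduct}
Let $k$ be repulsive, and let $\lambda,\mu,\kappa,\nu$ be dominant weights with $\kappa+\nu=\lambda+\mu$. The following inequalities hold at $e^x$ for every $x\in V$.
\begin{enumerate}
\item If $|\ip{\kappa-\nu}\alpha|\leq|\ip{\lambda-\mu}\alpha|$ for all $\alpha\in\Phi$, then $P_\kappa P_\nu\geq P_\lambda P_\mu$.
\item If $\kappa-\mu\in\oC$ and $\nu-\mu\in C^*$ are orthogonal, then $P_\kappa P_\nu\leq P_\lambda P_\mu$.
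\end{enumerate}
\end{theorem}

\begin{proof}
By symmetry and continuity we may take $x\in C$. Put $a=\kappa-\mu$ and $b=\nu-\mu$, so that $a+b=\lambda-\mu$ and $a-b=\kappa-\nu$. The parallelogram with vertices $\mu+\rho$, $\kappa+\rho$, $\lambda+\rho$, $\nu+\rho$ lies in $C$. By (F4) and Theorem~\ref{thm:hessian},
\[
\log\frac{P_\lambda P_\mu}{P_\kappa P_\nu}=\ip a{Ab},\qquad
A\coloneqq\int_0^1\!\!\int_0^1\varphi_{ss}(\mu+\rho+ua+u'b,\,x)\dif u\dif u'\in\cA.
\]
Part (2) now follows from Lemma~\ref{lem:signs}(1). The hypothesis of (1) says that $\ip a\alpha\ip b\alpha\geq0$ for all roots $\alpha$. Hence any closed chamber containing $a+b$ contains both $a$ and $b$, and Lemma~\ref{lem:signs}(2) applies.
\end{proof}

\begin{remark}
Part (1) is the pointwise form, for all types and all repulsive $k$, of the inequality for tensor products studied in \cite{DP07,CFS}. For part (2), take Schur polynomials with $a=e_1$ and $b=e_i-e_j$, where $1<i<j$. We obtain the pointwise form of the first-row case of a monomial positivity conjecture of Bufetov and Gorin \cite[\S2.1]{BG15}.
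\end{remark}

\subsection{Jack polynomials}

\begin{proof}[Proof of Theorems~\ref{thm:mvt} and~\ref{thm:product}]
For $1\leq\tau<\infty$, apply Theorem~\ref{thm:HOratio} in type $A$ to the points $\lambda+\rho$, $\mu+\rho$, $\log x$, $\log y$. This gives \eqref{eq:mvt}. Theorem~\ref{thm:HOproduct}(1) gives Theorem~\ref{thm:product} on $(0,\infty)^n$, and hence on its closure. The case $\tau=\infty$ follows by continuity in $\tau$ and compactness of $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Put $a=\lambda-\mu$ and $b=\log x-\log y$, where $x,y\in D_n$. By Theorem~\ref{thm:mvt}, the forward implications amount to $\ip a{Sb}\geq0$.

$\bullet$ In (1), if $a$ and $b$ have non-negative entries then $\ip a{Sb}\geq0$. This proves monotonicity on $D_n$, and by symmetry on each permuted copy of $D_n$. A segment parallel to a coordinate axis splits into finitely many pieces, each lying in one such copy.

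$\bullet$ In (2), the vector $Sb$ is weakly decreasing and non-negative, while $a$ has non-negative partial sums. Summation by parts gives $\ip a{Sb}\geq0$.

$\bullet$ In (3) we have $a\in C^*$ and $b\in\oC$, and in (4) we have $a\in\oC$ and $b\in C^*$. Both cases follow from Lemma~\ref{lem:signs}(1).

For the converses, fix a strictly decreasing vector $z$ and any $b\in\R^n$. As $L\to\infty$, the point $e^{Lz+b}$ eventually lies in $D_n$, and $P_\lambda$ is asymptotic there to its leading monomial. Therefore
\[
R_{\lambda\mu}(e^{Lz+b})/R_{\lambda\mu}(e^{Lz})\longrightarrow e^{\ip ab}.
\]
So monotonicity in the direction $b$ forces $\ip ab\geq0$. Take $b=e_i$ in (1), and $b=e_1+\dots+e_i$ in (2) and (3). Take also $b=-\bm1$ in (3), and $b=e_i-e_{i+1}$ in (4).
\end{proof}

\begin{example}
Let $\tau=\infty$, $\lambda'=(r,r)$ and $\mu'=(r+1,r-1)$, where $1\leq r<n$. Newton's inequality says that $e_r^2/(e_{r-1}e_{r+1})$ is smallest at $\bm1$. Theorem~\ref{thm:ratio}(3) says that this quotient never decreases when the $i$ largest variables are multiplied by a common factor greater than $1$, for any $i$ and from any starting point.
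\end{example}

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $0\leq\tau<1$. We exhibit strict violations in at most three variables. They persist when further small positive variables are appended.

$\bullet$ Take $\lambda=(2)$ and $\mu=(1)$, so that $\lambda$ contains $\mu$ and is steeper than $\mu$. Since $P_{(2)}=m_{(2)}+\frac{2\tau}{1+\tau}m_{(1,1)}$, we have
\begin{equation}\label{eq:R21}
R_{\lambda\mu}(X,y,z)=X+\frac{\tau-1}{\tau+1}(y+z)+O(X^{-1}),\qquad X\to\infty.
\end{equation}
For large $X$ this gives $R_{\lambda\mu}(X,2,1)<R_{\lambda\mu}(X,1,1)$ and $R_{\lambda\mu}(X,4,1)<R_{\lambda\mu}(X,2,2)$. So parts (1) and (4) of Theorem~\ref{thm:ratio} fail, and hence so does Theorem~\ref{thm:mvt}.

$\bullet$ Take $\lambda=(3,2)\m\mu=(3,1,1)$. In three variables,
\begin{align*}
P_{(3,2)}&=m_{(3,2)}+\frac{2\tau}{1+\tau}\,m_{(3,1,1)}+\frac{\tau(3+5\tau)}{(1+\tau)^2}\,m_{(2,2,1)},\\
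P_{(3,1,1)}&=m_{(3,1,1)}+\frac{2\tau}{1+\tau}\,m_{(2,2,1)}.
\end{align*}
The two coefficients $\frac{2\tau}{1+\tau}$ come from $P_{(2)}$. The remaining one is determined by the evaluation $P_{(3,2)}(1,1,1)=3(1+3\tau)(2+3\tau)/(1+\tau)^2$, from \cite[VI.(10.20)]{Mac15}. It follows that
\[
R_{\lambda\mu}(X,1,1)=\frac{2+4\tau}{1+\tau}\Big(1+\frac{1-\tau}{1+\tau}\,X^{-1}+O(X^{-2})\Big).
\]
Hence $R_{\lambda\mu}(2X,1,1)<R_{\lambda\mu}(X,1,1)$ for large $X$, and parts (2) and (3) fail.

$\bullet$ For $d\geq1$ we have $P_{(d)}(1,z)=1+\frac{d\tau}{d-1+\tau}z+O(z^2)$, where the fraction is read as $1$ if $d=1$. Therefore
\[
\big(P_{(2)}^2-P_{(3)}P_{(1)}\big)(1,z)=\frac{2(\tau-1)}{(1+\tau)(2+\tau)}\,z+O(z^2).
\]
This is negative for small $z>0$, so Theorem~\ref{thm:product} fails.
\end{proof}

\section{Proof of the Hessian theorem}\label{sec:proof}

\subsection{A reduction}

We pass to limits several times, using the following observation.

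\begin{lemma}\label{lem:limit}
Let $\mathcal D$ be a matrix-valued differential operator of order $p$ with constant coefficients, and let $Q$ be a closed convex set of matrices. Suppose that $f_j\to f$ locally uniformly on an open set, where $f_j$ and $f$ are of class $C^p$. If every $\mathcal Df_j$ takes values in $Q$, then so does $\mathcal Df$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth probability density with small support. Then $\mathcal D(\chi*f_j)=\chi*\mathcal Df_j$ takes values in $Q$, and it converges pointwise to $\mathcal D(\chi*f)=\chi*\mathcal Df$. Now shrink the support of $\chi$ to $0$.
\end{proof}

Adding a positive constant to $k$ makes \eqref{eq:repulsive} strict, and $\cS$ and $\cA$ do not depend on $k$. By (F1) and Lemma~\ref{lem:limit}, it suffices to prove Theorem~\ref{thm:hessian} when \eqref{eq:repulsive} is strict. \emph{We assume from now on that $g_\alpha>0$ for all $\alpha$.}

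\subsection{A probabilistic formula}

Let $B$ be a standard Brownian motion in $V$, and put
\[
X_r\coloneqq x+2rs+\sqrt2\,B_r,\qquad r\geq0.
\]

\begin{proposition}\label{prop:FK}
For $s\in C_{\rm gen}$ and $x\in C$,
\begin{equation}\label{eq:FK}
\Psi(s,x)=e^{\ip sx}\,\E\exp\Big(-\int_0^\infty U(X_r)\dif r\Big).
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
f(x)\coloneqq e^{-\ip sx}\Psi(s,x)=\frac{e^{-\ip{s-\rho}x}F_s(x)}{c(s)}\prod_{\alpha\in\Phi^+}\big(1-e^{-\ip\alpha x}\big)^{k_\alpha}.
\]
By (F1) and (F3), $f$ is bounded and continuous on $\oC$, vanishes on $\partial C$, and tends to $1$ as $\min_{\alpha\in\Phi^+}\ip\alpha x\to\infty$. By (F2), $\Delta f+2\ip s{\nabla f}=Uf$ in $C$.

Let $T$ be the exit time of $X$ from $C$. It\^o's formula shows that
\[
M_r\coloneqq f(X_r)\exp\Big(-\int_0^rU(X_u)\dif u\Big)
\]
is a bounded local martingale on $[0,T)$. So $f(x)=\E\lim_{r\uparrow T}M_r$. If $T<\infty$, the limit is $0$. If $T=\infty$, then $X_r/r\to2s\in C$ almost surely, so $f(X_r)\to1$. Hence
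\[
f(x)=\E\Big[\mathbf 1_{T=\infty}\exp\Big(-\int_0^\infty U(X_r)\dif r\Big)\Big].
\]
When $T<\infty$, the path almost surely leaves $\oC$ immediately after time $T$, and then the integral is infinite. So the indicator may be dropped.
\end{proof}

\subsection{The potential}

The next lemma is where the root system enters.

\begin{lemma}\label{lem:potential}
For $x\in C$ and $r\geq0$, we have $\exp(-r\nabla^2U(x))\in\cS$.
\end{lemma}

\begin{proof}
Since $v(u)=\sum_{j\geq1}je^{-ju}$, the function $v''$ is positive and decreasing on $(0,\infty)$. Put $w_\alpha\coloneqq g_\alpha v''(\ip\alpha x)>0$, and let $\sigma_\alpha\in W$ be the reflection in $\alpha$. Then
\[
A\coloneqq-\nabla^2U(x)=-\sum_{\alpha\in\Phi^+}w_\alpha\,\alpha\alpha^T=\sum_{\alpha\in\Phi^+}\frac{w_\alpha|\alpha|^2}2(\sigma_\alpha-I).
\]
Thus $A=p(N-I)$ with $p>0$ and $N\in\operatorname{conv}W$. Hence $e^{rA}=e^{-rp}\sum_j(rp)^jN^j/j!$ lies in $\operatorname{conv}W$.

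As $e^{rA}$ is symmetric, it remains to show that it preserves $\oC$. Let $\beta$ be a simple root, and let $y\in\oC$ satisfy $\ip\beta y=0$. We claim that
\begin{equation}\label{eq:inward}
\ip\beta{Ay}=-\sum_{\alpha\in\Phi^+}w_\alpha\ip\alpha\beta\ip\alpha y\geq0.
\end{equation}
Roots proportional or orthogonal to $\beta$ contribute zero. The other positive roots fall into pairs $\{\alpha,\sigma_\beta\alpha\}$ with $\ip\alpha\beta>0$. Since $\sigma_\beta y=y$, such a pair contributes
\[
(w_{\sigma_\beta\alpha}-w_\alpha)\ip\alpha\beta\ip\alpha y.
\]
Now $\alpha-\sigma_\beta\alpha$ is a positive multiple of $\beta$, so $\ip\alpha x>\ip{\sigma_\beta\alpha}x>0$. As $g$ is $W$-invariant and $v''$ decreases, we get $w_{\sigma_\beta\alpha}\geq w_\alpha$. Also $\ip\alpha y\geq0$. This proves \eqref{eq:inward}.

The operator $A$ kills the orthogonal complement of $\Phi$, so it acts linearly on the coordinates $\ip\beta y$, for $\beta$ simple. By \eqref{eq:inward}, its matrix in these coordinates has non-negative off-diagonal entries. The exponential of such a matrix has non-negative entries, so $e^{rA}\oC\subseteq\oC$.
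\end{proof}

To remove the singularities of $U$ we use its Moreau envelope
\[
U_\eta(y)\coloneqq\inf_{z\in C}\Big(U(z)+\frac{|y-z|^2}{2\eta}\Big),\qquad y\in V,\ \eta>0.
\]

\begin{lemma}\label{lem:moreau}
The function $U_\eta$ is non-negative and smooth on $V$, and $U_\eta\uparrow U$ pointwise on $V$ as $\eta\downarrow0$. Moreover,
\begin{equation}\label{eq:moreau}
\nabla^2U_\eta(y)=\eta^{-1}\big(I-\Sigma(y)\big)\qquad\text{with }\Sigma(y)\in\cS.
\end{equation}
In particular, $U_\eta$ is convex and has a Lipschitz gradient.
\end{lemma}

\begin{proof}
The function $U$ is non-negative and convex, and it tends to $\infty$ at $\partial C$ because all $g_\alpha>0$. So the infimum is attained at a unique point $J(y)\in C$, characterized by $y=J+\eta\nabla U(J)$. By the inverse function theorem $J$ is smooth, with derivative
\[
\Sigma(y)=\big(I+\eta\nabla^2U(J)\big)^{-1}=\int_0^\infty e^{-r}\exp\big(-r\eta\nabla^2U(J)\big)\dif r.
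\]
This lies in $\cS$ by Lemma~\ref{lem:potential}. Since $\nabla U_\eta(y)=(y-J(y))/\eta$, we obtain \eqref{eq:moreau}.

Clearly $U_\eta\leq U$, and $U_\eta$ increases as $\eta$ decreases. If $U_\eta(y)\leq K$ for all $\eta$, then $|y-J(y)|^2\leq2\eta K\to0$ and $U(J(y))\leq K$. Lower semicontinuity of $U$ then gives $U(y)\leq K$.
\end{proof}

\subsection{Discrete paths}

Fix $\eta>0$, $t>0$ and an integer $N\geq1$, and put $\varepsilon=t/N$. For $s,x\in V$ define
\begin{equation}\label{eq:phi}
\phi(s,x)\coloneqq\ip sx+\log\E\exp\Big(-\varepsilon\sum_{l=1}^NU_\eta(X_{l\varepsilon})\Big).
\end{equation}

\begin{proposition}\label{prop:discrete}
At every point of $V\times V$, we have $\phi_{sx}\in\cS$ and $\phi_{ss},\phi_{xx}\in\cA$.
\end{proposition}

\begin{proof}
$\bullet$ We first express the derivatives of $\phi$ as means. For $y=(y_1,\dots,y_N)\in V^N$, put $y_0\coloneqq x$ and
\[
H(y)\coloneqq\sum_{l=1}^N\Big(\frac{|y_l-y_{l-1}|^2}{4\varepsilon}+\varepsilon U_\eta(y_l)\Big)-\ip s{y_N}.
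\]
The increments of $X$ over time $\varepsilon$ have density proportional to $\exp(-|z-2\varepsilon s|^2/4\varepsilon)$. Expanding the squares gives
\[
\phi(s,x)=\log\int_{V^N}e^{-H(y)}\dif y-t|s|^2+\text{const}.
\]
Let $m_l(s,x)$ be the mean of $y_l$ under the probability measure proportional to $e^{-H}\dif y$. It is smooth in $(s,x)$, and
\[
\nabla_x\phi=\frac{m_1-x}{2\varepsilon},\qquad\nabla_s\phi=m_N-2ts.
\]
Hence
\[
\phi_{sx}=\frac{\partial m_N}{\partial x},\qquad
\phi_{xx}=\frac1{2\varepsilon}\Big(\frac{\partial m_1}{\partial x}-I\Big),\qquad
\phi_{ss}=2t\Big(\frac1{2t}\frac{\partial m_N}{\partial s}-I\Big).
\]
It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\frac{\partial m_l}{\partial x}\in\cS\quad\text{and}\quad\frac1{2\varepsilon l}\frac{\partial m_l}{\partial s}\in\cS,\qquad 1\leq l\leq N.
\end{equation}

$\bullet$ Next we obtain $m_l$ from a dynamics. Let $B^1,\dots,B^N$ be independent standard Brownian motions in $V$, indexed by a new time $\theta$. Consider the Langevin equation for $H$:
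\begin{equation}\label{eq:langevin}
\dif Y_l=\Big(\frac{Y_{l+1}-2Y_l+Y_{l-1}}{2\varepsilon}-\varepsilon\nabla U_\eta(Y_l)\Big)\dif\theta+\sqrt2\dif B^l,\qquad1\leq l\leq N.
\end{equation}
Here $Y_0\coloneqq x$ and $Y_{N+1}\coloneqq Y_N+2\varepsilon s$, and we start from $Y_l(0)=x+2\varepsilon ls$.

The drift is $-\nabla H$. By Lemma~\ref{lem:moreau}, it is smooth and globally Lipschitz, and $H$ is strongly convex. The measure proportional to $e^{-H}\dif y$ is invariant. Two solutions driven by the same noise approach each other exponentially fast, by strong convexity. Comparing with a stationary solution gives
\begin{equation}\label{eq:ergodic}
\E\,Y_l(\theta)\longrightarrow m_l(s,x),\qquad\theta\to\infty.
\end{equation}

$\bullet$ Now we differentiate the dynamics. The noise is additive, so for each fixed noise path the solution is continuously differentiable in $(s,x)$. Put
\[
Z_l\coloneqq\frac{\partial Y_l}{\partial x},\qquad \widetilde Z_l\coloneqq\frac1{2\varepsilon l}\frac{\partial Y_l}{\partial s},\qquad\Sigma_l\coloneqq\Sigma(Y_l(\theta))\in\cS.
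\]
Both $Z_l$ and $\widetilde Z_l$ equal $I$ at $\theta=0$. By \eqref{eq:langevin} and \eqref{eq:moreau},
\begin{align*}
\frac{\dif Z_l}{\dif\theta}&=\frac1{2\varepsilon}(Z_{l+1}-Z_l)+\frac1{2\varepsilon}(Z_{l-1}-Z_l)+\frac\varepsilon\eta(\Sigma_lZ_l-Z_l),\\
\frac{\dif\widetilde Z_l}{\dif\theta}&=\frac{l+1}{2\varepsilon l}(\widetilde Z_{l+1}-\widetilde Z_l)+\frac{l-1}{2\varepsilon l}(\widetilde Z_{l-1}-\widetilde Z_l)+\frac\varepsilon\eta(\Sigma_l\widetilde Z_l-\widetilde Z_l),
\end{align*}
for $1\leq l\leq N$. The boundary values are
\[
Z_0=I,\qquad Z_{N+1}=Z_N,\qquad\widetilde Z_{N+1}=\frac{N\widetilde Z_N+I}{N+1},
\]
and the term containing $\widetilde Z_0$ has coefficient zero.

Suppose that $Z_1,\dots,Z_N\in\cS$. Then $Z_{l\pm1}$ and $\Sigma_lZ_l$ lie in $\cS$, because $\cS$ contains $I$ and is closed under products. A sufficiently short Euler step therefore replaces each $Z_l$ by a convex combination of elements of $\cS$. The Euler approximations converge and $\cS$ is closed, so $Z_l(\theta)\in\cS$ for all $\theta\geq0$. The same argument gives $\widetilde Z_l(\theta)\in\cS$.

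$\bullet$ Finally we take expectations. As $\cS$ is compact and convex, the map $(s,x)\mapsto\E\,Y_l(\theta)$ is of class $C^1$ and satisfies the two inclusions in \eqref{eq:goal}. These maps are Lipschitz uniformly in $\theta$, so the convergence in \eqref{eq:ergodic} is locally uniform. Lemma~\ref{lem:limit} now gives \eqref{eq:goal}.
\end{proof}

\subsection{The limit}

\begin{proof}[Proof of Theorem~\ref{thm:hessian}]
Fix $s\in C_{\rm gen}$ and $x\in C$. For fixed $t$ and $\eta$, the sum in \eqref{eq:phi} converges almost surely to $\int_0^tU_\eta(X_r)\dif r$ as $N\to\infty$. Since $U_\eta\geq0$, dominated convergence gives
\[
\phi(s,x)\longrightarrow\ip sx+\log\E\exp\Big(-\int_0^tU_\eta(X_r)\dif r\Big).
\]
Now take $t=j$ and $\eta=1/j$, and let $j\to\infty$. By Lemma~\ref{lem:moreau}, monotone convergence and Proposition~\ref{prop:FK}, the right side tends to $\varphi(s,x)$. A diagonal argument gives a sequence $\phi^{(j)}$ of functions of the form \eqref{eq:phi} that converges to $\varphi$ on a countable dense subset of $C\times C$.

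By Proposition~\ref{prop:discrete} and Lemma~\ref{lem:signs}(2), the blocks $\phi^{(j)}_{ss}$ and $\phi^{(j)}_{xx}$ are negative semidefinite, and $\|\phi^{(j)}_{sx}\|\leq1$. Hence $\phi^{(j)}-\frac12(|s|^2+|x|^2)$ is concave. Concave functions with finite limits on a dense subset of an open convex set converge locally uniformly \cite[Theorem 10.8]{Roc70}. As $\varphi$ is continuous, $\phi^{(j)}\to\varphi$ locally uniformly on $C\times C$. Lemma~\ref{lem:limit} transfers the three inclusions of Proposition~\ref{prop:discrete} to $\varphi$.
\end{proof}

\section{Macdonald polynomials: a conjecture and a limiting case}\label{sec:mac}

Let $P_\lambda(x;q,t)$ be the monic Macdonald polynomial, with $q,t\in(0,1)$. Since
\[
P_{(2)}(x;q,t)=m_{(2)}+\frac{(1+q)(1-t)}{1-qt}\,m_{(1,1)},
\]
the expansion \eqref{eq:R21} holds with $\frac{\tau-1}{\tau+1}$ replaced by $\frac{q-t}{1-qt}$. So the analogue of Theorem~\ref{thm:mvt} fails for $t>q$. We expect this to be the only obstruction.

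\begin{conj}\label{conj:mac}
Theorems~\ref{thm:mvt}, \ref{thm:ratio} and~\ref{thm:product} hold for Macdonald polynomials with $0<t\leq q<1$.
\end{conj}

Our results prove this on the diagonal $t=q$, and in the limit $t=q^\tau$, $q\to1$. Taking $y=\bm1$, the conjecture would give for $t\leq q$ the inequality
\begin{equation}\label{eq:CKS}
\frac{P_\lambda(x;q,t)}{P_\lambda(\bm1;q,t)}\geq\frac{P_\mu(x;q,t)}{P_\mu(\bm1;q,t)},\qquad\lambda\m\mu,\quad x\in[0,\infty)^n,
\end{equation}
which is part of \cite[Conjecture 5]{CKS}.

\begin{remark}
The inequality \eqref{eq:CKS} has a second scaling limit, besides Theorem~\ref{thm:MS}. Let $t=q^\tau$ and $q\to1$, let the partitions grow like $1/(1-q)$, and let $x=q^{-s}$. Macdonald polynomials then degenerate to hypergeometric functions in which the rescaled partition is the argument and $s$ is the spectral parameter (compare \cite[Theorem 3.1]{MS26b}). The point $\bm1$ corresponds to $s=0$, and \eqref{eq:CKS} formally becomes \eqref{eq:dual}. Theorem~\ref{thm:HOratio} proves this limiting inequality for all $\tau\geq1$, and its analogue for every root system.

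Our argument does not reach \eqref{eq:CKS} itself, because it relies on a differential equation in $x$, where Macdonald polynomials satisfy a difference equation.
\end{remark}

\end{document}
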